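\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\PMSO}{\mathrm{MSO}^{\oplus}}
\newcommand{\PGSO}{\mathrm{GSO}^{\oplus}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Guarded Second-Order Logic, Parity, and\\ Hypergraphs of Unbounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Courcelle and Blumensath proved that quantifiers over sets of edges can be
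eliminated on $k$-sparse hypergraphs of bounded rank. We remove the bound on
the rank. In the first part we show that one formula orients every hypergraph,
and we deduce that guarded second-order logic collapses to monadic
second-order logic on degenerate hypergraphs. In the second part we add a test
for the parity of a subset of an edge. We prove the collapse whenever every
finite set of edges has size at most $k$ times its dimension over the
two-element field. For classes closed under traces, it follows that sets of
edges can be encoded by sets of vertices if, and only if, the shatter function
is linear. All results hold for hypergraphs of arbitrary cardinality.
\end{abstract}

\section*{Introduction}

Monadic second-order logic ($\MSO$) speaks about a hypergraph by quantifying
over sets of vertices. Guarded second-order logic ($\GSO$) may quantify over
sets of edges as well, and it is in general the stronger logic. The difference
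disappears when edges are both few and small. Courcelle~\cite{Courcelle03}
showed that the two logics are equivalent on countable $k$-sparse hypergraphs
of rank at most~$m$. Blumensath~\cite{Blumensath10} repaired a step of the
proof and extended the theorem to all cardinalities. In both papers the
translation depends on~$m$.

Hypergraphs with few but large edges are common. They arise as families of
cuts, of modules, or of neighbourhoods in a graph. The results we know for
unbounded rank concern finite laminar families and their relatives.
Boja\'nczyk~\cite{Bojanczyk23} and Campbell, Guillon, Kant\'e, Kim, and
K\"ohler~\cite{CGKKK25} used modular counting to define the tree of a laminar
family, and Campbell and K\"ohler~\cite{CK25} did so without counting. These
arguments rely on the nesting of the edges.

The purpose of this article is to eliminate edge set quantifiers with no bound
on the rank and no tree structure. Sparsity in the original sense is not
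sufficient for this (Example~\ref{exa:padding}). We use two conditions, each
of which is equivalent to sparsity, up to the value of the constant, when the
rank is bounded.

The first condition is \emph{degeneracy}: the vertices can be well-ordered so
that each one is the greatest element of boundedly many edges. We show that the
incidence structure of a degenerate hypergraph can be interpreted in it by
plain $\MSO$-formulae (Theorem~\ref{thm:degenerate}). This contains the theorem
of Courcelle and Blumensath, and the proof does not use their result.

The second condition is weaker. We regard edges as vectors over~$\FF$ and call
a hypergraph \emph{linearly $k$-sparse} if $|F|\leq k\cdot\dim F$ for every
finite set~$F$ of edges. This covers degenerate hypergraphs and all hypergraphs
with a linear shatter function. Our main result (Theorem~\ref{thm:main}) is
that $\GSO$ collapses to $\MSO$ on linearly $k$-sparse hypergraphs, provided
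that formulae may test the parity of a subset of an edge. For bounded rank this
test is first-order, so the earlier collapse is again a special case. Each set
of edges is replaced by $k$ sets of vertices, which is optimal. For classes
closed under traces the hypothesis is also necessary for such an encoding
(Corollary~\ref{cor:traces}). We do not know whether the parity test can be
avoided, and for laminar families the theorem of~\cite{CK25} gives more than
ours.

The article is organised as follows. Section~\ref{sec:sparse} compares the
notions of sparsity. In Section~\ref{sec:orient} we construct definable
orientations, and Section~\ref{sec:degenerate} applies them to degenerate
hypergraphs. The second part begins in Section~\ref{sec:colour} with a
colouring theorem for sparse families of vectors. The main result is derived
from it in Section~\ref{sec:parity}.

\section{Sparse hypergraphs}\label{sec:sparse}

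A \emph{hypergraph} $\HH=(V,E)$ consists of a set~$V$ of arbitrary cardinality
and a set~$E$ of nonempty finite subsets of~$V$. It has \emph{rank}~$m$ if no
edge has more than $m$ vertices. Its \emph{incidence structure} is the
two-sorted structure $(V,E,\in)$.

Formulae of $\MSO$ have variables for vertices and for sets of vertices, and an
atomic formula stating that the set~$Y$ is an edge. Thus they can quantify over
single edges. For bounded rank, this is equivalent to describing the edges by
relations on~$V$. Formulae of $\GSO$ also have variables for subsets of~$E$. We
write $\PMSO$ and $\PGSO$ for the extensions of these logics by the atomic
formula
\[
  \text{$Y$ is an edge and $|X\cap Y|$ is odd.}
\]
The logic $\PMSO$ is a fragment of $\MSO$ with counting modulo~$2$.

When we call an object \emph{definable} we allow parameters. These are sets of
vertices for $\MSO$ and $\PMSO$, and sets of vertices or edges for $\GSO$. It
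is always understood that the formula depends only on the numerical bounds in
the statement at hand, and not on the hypergraph. The bounds $k,d,K$ are
positive integers.

The finite subsets of~$V$ form a vector space over~$\FF$, where addition is
symmetric difference. We write $\spn F$ for the span of~$F$ and $\dim F$ for
its dimension. The linear functionals on this space are exactly the maps
$u\mapsto|u\cap X|\bmod 2$ with $X\subseteq V$.

\begin{defi}
Let $\HH=(V,E)$ be a hypergraph.
\begin{enumerate}[(a)]
\item $\HH$ is \emph{$k$-sparse} if every finite $X\subseteq V$ contains at
  most $k|X|$ edges.
\item $\HH$ is \emph{$d$-degenerate} if $V$ has a well-order in which every
  vertex is the greatest element of at most $d$ edges.\footnote{For graphs this
  is, up to a shift by one, the colouring number of Erd\H os and
  Hajnal~\cite{EH66}.}
\item The \emph{trace} of $\HH$ on $X\subseteq V$ is the hypergraph with vertex
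  set~$X$ whose edges are the nonempty sets $e\cap X$ with $e\in E$. We say
  that $\HH$ has \emph{$k$-sparse traces} if its trace on every finite set~$X$
  has at most $k|X|$ edges.
\item $\HH$ is \emph{linearly $k$-sparse} if $|F|\leq k\cdot\dim F$ for every
  finite $F\subseteq E$.
\end{enumerate}
\end{defi}

Having $k$-sparse traces for some~$k$ is what is usually called having a
\emph{linear shatter function}. In the next proof, and again in
Section~\ref{sec:colour}, we exhaust an infinite structure by finite steps of
minimal deficiency. This device is the self-sufficient closure of
Hrushovski~\cite{Hrushovski93}.

\begin{lem}\label{lem:compare}
Let $\HH$ be a hypergraph.
\begin{enumerate}[\upshape(a)]
\item If $\HH$ is $k$-sparse and of rank~$m$, it is $km$-degenerate.
\item If $\HH$ is $k$-degenerate, it is linearly $k$-sparse.
\item If $\HH$ has $k$-sparse traces, it is linearly $k$-sparse.
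\item If $\HH$ is linearly $k$-sparse, it is $k$-sparse.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $U\subseteq V$ and finite $X\subseteq V\setminus U$, let $n_U(X)$ be
the number of edges that meet~$X$ and are contained in $U\cup X$. Call $U$
\emph{strong} if $n_U(X)\leq k|X|$ for all such~$X$. The empty set is strong.
As edges are finite, so is the union of a chain of strong sets.

Suppose that $U\neq V$ is strong. Choose a nonempty finite
$X\subseteq V\setminus U$ for which the natural number $k|X|-n_U(X)$ is
minimal. For finite $Y$ disjoint from $U\cup X$ we have
$n_U(X\cup Y)=n_U(X)+n_{U\cup X}(Y)$. By minimality, $U\cup X$ is strong. Hence
$V$ is the union of a continuous well-ordered chain of strong sets that starts
with~$\emptyset$ and has finite differences.

We order each difference~$X$ after the preceding set~$U$. Every nonempty
$X'\subseteq X$ has a vertex lying in at most $km$ of the edges counted by
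$n_U(X')$. Starting with $X'=X$, we repeatedly make such a vertex the greatest
element of~$X'$ and remove it. This gives the required well-order.

(b) A finite set $F\subseteq E$ contains at least $|F|/k$ edges with distinct
greatest elements, and these are linearly independent.

(c) Let $F\subseteq E$ be finite. There is a set~$X$ of $\dim F$ vertices such
that the map $u\mapsto u\cap X$ is injective on~$\spn F$. The edges of~$F$ have
distinct nonempty traces on~$X$. Hence $|F|\leq k|X|$.

(d) The subsets of a finite set~$X$ span a space of dimension~$|X|$.
\end{proof}

\begin{exa}
The paths from the root to the vertices of a rooted tree form a $1$-degenerate
hypergraph, whatever the height of the tree. Laminar families have $2$-sparse
traces. They are not $d$-degenerate for any fixed~$d$, as the leaf sets of the
subtrees of a complete binary tree show. The neighbourhoods in a class of
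finite graphs have a linear shatter function if the class has linear
neighbourhood complexity. This holds for all small hereditary
classes~\cite{SZZ26}, among them the proper minor-closed ones and those of
bounded twin-width.
\end{exa}

\begin{exa}\label{exa:padding}
Let $A,B,C$ be disjoint finite sets with $|A|,|B|\geq2$ and $|C|\geq|A||B|$.
The hypergraph on $A\cup B\cup C$ with edges $\{a,b\}\cup C$, for $a\in A$ and
$b\in B$, is $1$-sparse. In $\GSO$ we can express $|A|=|B|$ by asking for a set
of edges that covers exactly once every vertex not common to all edges. On the
other hand, an $\PMSO$-sentence translates into a monadic sentence, with
counting modulo~$2$, about three disjoint unary predicates. Such a sentence
only sees the sizes of $A,B,C$ up to a threshold and modulo~$2$. So it cannot
express $|A|=|B|$.
\end{exa}

\section{Depth-first decompositions and orientations}\label{sec:orient}

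An \emph{orientation} of a hypergraph is a map~$f$ that selects a vertex
$f(e)\in e$ from every edge. It is shown in~\cite{Blumensath10} that, for
each~$m$, some $\GSO$-formula orients all hypergraphs of rank~$m$. We need one
formula for all ranks. Like Courcelle and Blumensath we use a depth-first
search, and our treatment of limit stages is adapted from the priority trees
of~\cite{Blumensath10}. The change is that the search deletes every edge as
soon as it is touched. Two colours then suffice to recover the search order.

Up to and including Theorem~\ref{thm:orient} we allow multiple edges. Thus a
hypergraph is a structure $(V,E,I)$ in which every edge is incident with a
nonempty finite set of vertices, and $\GSO$ is monadic second-order logic over
both sorts. The subhypergraph \emph{induced} by $U\subseteq V$ consists of~$U$
and the edges contained in~$U$.

\begin{defi}
A \emph{depth-first decomposition} of~$\HH$ is a partition
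$(A_\alpha)_{\alpha<\lambda}$ of~$V$ into nonempty sets, called \emph{nodes},
such that each $A_\alpha$ lies in one connected component~$C_\alpha$ of the
subhypergraph induced by
$U_\alpha:=V\setminus\bigcup_{\beta<\alpha}A_\beta$. We set
\[
  \beta\preceq\alpha \;:\Longleftrightarrow\; C_\alpha\subseteq C_\beta,
  \qquad P_\alpha:=\{\beta\mid\beta\prec\alpha\},
  \qquad o(e):=\min\{\alpha\mid e\cap A_\alpha\neq\emptyset\}.
\]
\end{defi}

Note that $\beta\preceq\alpha$ implies $\beta\leq\alpha$. Conversely, if
$\beta\leq\alpha$ and $C_\alpha$ meets~$C_\beta$, then $\beta\preceq\alpha$. In
particular, $P_\alpha$ is well-ordered by~$\preceq$.

\begin{lem}\label{lem:basic}
\begin{enumerate}[\upshape(a)]
\item If $e$ meets $C_\alpha$ and $o(e)\leq\alpha$, then $o(e)\preceq\alpha$.
  In particular this holds if $e$ meets~$A_\alpha$.
\item For every $\beta\prec\alpha$ there is an edge~$e$ meeting~$C_\alpha$ with
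  $\beta\preceq o(e)\prec\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We have $e\subseteq U_{o(e)}$, and hence $e\subseteq C_{o(e)}$. So
$C_\alpha$ meets $C_{o(e)}$.

(b) The set $C_\beta$ is connected and properly contains~$C_\alpha$. Hence some
edge $e\subseteq C_\beta$ meets~$C_\alpha$ without being contained in it. Then
$e\subseteq U_\beta$ and $e\not\subseteq U_\alpha$, that is,
$\beta\leq o(e)<\alpha$. By~(a), both $\beta$ and $o(e)$ belong to~$P_\alpha$.
\end{proof}

The lemma does not refer to the nodes after~$A_\alpha$, and~(b) does not refer
to $A_\alpha$ itself. We can therefore use it while building a decomposition.

Suppose that every node has a colour $c(\alpha)\in\{0,1\}$. We give the
edge~$e$ the colour $c(o(e))$. The \emph{height} of $v\in C_\alpha$ is the
initial segment
\[
  h_\alpha(v):=\{\beta\in P_\alpha\mid \beta\preceq o(e)\prec\alpha
  \text{ for some edge $e\ni v$ of colour } 1-c(\alpha)\}.
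\]

\begin{lem}\label{lem:decomposition}
Every hypergraph has a coloured depth-first decomposition in which each node
has the form $A_\alpha=\bigcup_{i<\kappa}R_i$, for finite sets~$R_i$ and
vertices $a_i\in R_i$ with the following properties. Here
$R_{<i}:=\bigcup_{j<i}R_j$.
\begin{enumerate}[\upshape(i)]
\item The heights $h_\alpha(a_i)$ are strictly increasing and their union
  is~$P_\alpha$.
\item $R_0=\{a_0\}$. For $i>0$ we have $R_i=e_1\cup\dots\cup e_r$, for edges
  such that $a_i\in e_1\setminus R_{<i}$, consecutive edges intersect, and
  $e_r$ is the only one that meets~$R_{<i}$.
\item If $P_\alpha$ is finite then $\kappa=1$.
\end{enumerate}
\end{lem}
\begin{proof}
We proceed by recursion on~$\alpha$ until $U_\alpha$ is empty. Choose any
component~$C_\alpha$ of~$U_\alpha$. By Lemma~\ref{lem:basic}\,(b), the ordinals
$o(e)<\alpha$ with $e\cap C_\alpha\neq\emptyset$ are cofinal in~$P_\alpha$.
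Those of one of the two colours are still cofinal, and we let $c(\alpha)$ be
the other colour. Then the heights of the vertices of~$C_\alpha$
cover~$P_\alpha$.

If some vertex $a_0$ has height~$P_\alpha$, we set $A_\alpha:=\{a_0\}$. This is
always the case if $P_\alpha$ is empty or has a greatest element. Otherwise
every height is bounded in~$P_\alpha$, and $P_\alpha$ has infinite
cofinality~$\kappa$. Fix a cofinal sequence $(\beta_i)_{i<\kappa}$ and suppose
that $R_j$ is defined for $j<i$. Since $|R_{<i}|<\kappa$, the union~$H$ of the
heights of the vertices in~$R_{<i}$ is bounded. Choose $a_i\in C_\alpha$ with
$H\subsetneq h_\alpha(a_i)$ and $\beta_i\in h_\alpha(a_i)$. Then
$a_i\notin R_{<i}$. For $i>0$, let $e_1,\dots,e_r$ be a shortest sequence of
edges inside~$C_\alpha$ that leads from~$a_i$ to~$R_{<i}$.
\end{proof}

\begin{lem}\label{lem:classes}
In every hypergraph we can $\GSO$-define a partition of~$V$ into finite classes
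and a map that assigns to each edge~$e$ a class~$Q(e)$ meeting~$e$. If all
connected components are finite, the classes are singletons.
\end{lem}
\begin{proof}
Take the decomposition of Lemma~\ref{lem:decomposition}. In~(ii) we call $e_r$
the \emph{head} of~$R_i$ and $e_1,\dots,e_{r-1}$ its \emph{body edges}. The
\emph{body} of~$R_i$ is
\[
  T_i:=\{a_i\}\cup e_1\cup\dots\cup e_{r-1},\qquad T_0:=\{a_0\}.
\]
It is disjoint from~$R_{<i}$. As parameters we use the set of all heads, the
set of all body edges, the set of all vertices~$a_i$, the set of edges of
colour~$0$, and the union of the nodes of colour~$0$.

(1) The nodes are definable. They are the connected components of the
hypergraph on~$V$ formed by the heads and the body edges.

(2) Next we define~$\preceq$. Fix a node~$A_\xi$. Call a set $D\subseteq V$
\emph{$\xi$-closed} if it contains every node $A_\alpha\neq A_\xi$ for which
all edges of colour $1-c(\alpha)$ that meet~$A_\alpha$ also meet~$D$. This
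condition is expressible. We claim that the least $\xi$-closed set is
\[
  D_\xi:=\bigcup\{A_\alpha\mid\xi\not\preceq\alpha\}.
\]
If $\xi\prec\alpha$ then, by~(i), some edge~$e$ of colour $1-c(\alpha)$
meets~$A_\alpha$ and satisfies $\xi\preceq o(e)$. By
Lemma~\ref{lem:basic}\,(a), $e$ does not meet~$D_\xi$. Hence $D_\xi$ is
$\xi$-closed.

Now let $D$ be any $\xi$-closed set. We show by induction that
$\xi\not\preceq\alpha$ implies $A_\alpha\subseteq D$. An edge~$e$ of colour
$1-c(\alpha)$ that meets~$A_\alpha$ has $o(e)\neq\alpha$, and therefore
$o(e)\prec\alpha$. Thus $\xi\not\preceq o(e)$. By the induction hypothesis
$A_{o(e)}\subseteq D$, so $e$ meets~$D$. It follows that $A_\alpha\subseteq D$.

Consequently $\xi\preceq\alpha$ holds if, and only if, some $\xi$-closed set is
disjoint from~$A_\alpha$. We can now define $A_{o(e)}$ as the $\preceq$-least
node meeting~$e$. We can also define heights, representing each by the union of
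its nodes.

(3) Within a node, the order of the vertices~$a_i$ is given by inclusion of
heights. The body~$T_i$ is the component of~$a_i$ with respect to the body
edges. The head of~$R_i$ meets~$T_i$ and no later body, so it is the unique
head for which $T_i$ is the last body met. Hence $R_i$ is definable from~$a_i$,
and so is the finite set $R_i\setminus R_{<i}$.

These sets are our classes. We let $Q(e)$ be the first class of $A_{o(e)}$ that
meets~$e$. If all components of~$\HH$ are finite then every $P_\alpha$ is
finite, and the classes are singletons by~(iii).
\end{proof}

\begin{thm}\label{thm:orient}
There is a single $\GSO$-formula that, with suitable parameters, defines an
orientation of every hypergraph.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:classes} and shrink each edge~$e$ to $e\cap Q(e)$. The new
incidence relation is definable, and all components of the new hypergraph are
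finite. A second application of the lemma selects a vertex from each set
$e\cap Q(e)$.
\end{proof}

We will use the theorem to tell apart the members of small sets of edges.

\begin{cor}\label{cor:order}
Let $\HH=(V,E)$ be a hypergraph without multiple edges, and let $\mathcal B$ be
a family of disjoint nonempty subsets of~$E$, each of size at most~$K$. In the
structure with sorts $V$, $E$, $\mathcal B$ and the two membership relations,
we can define a linear order on every $B\in\mathcal B$ by a monadic formula
whose parameters and set quantifiers range only over subsets of $V$
and~$\mathcal B$.
\end{cor}
\begin{proof}
We define maps $y_0,\dots,y_{K-2}\colon\mathcal B\to V$ one after the other.
Call two edges of~$B$ \emph{$j$-equivalent} if they contain the same vertices
among $y_0(B),\dots,y_{j-1}(B)$. Let $D_j(B)$ be the set of vertices that
belong to exactly one of two $j$-equivalent edges of~$B$. If there are no such
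vertices, set $D_j(B):=\bigcup B$. The sets $D_j(B)$ are finite, nonempty, and
definable. So Theorem~\ref{thm:orient}, applied to the hypergraph with edge
sort~$\mathcal B$ and these incidences, yields a definable choice
$y_j(B)\in D_j(B)$.

Each round increases the number of equivalence classes in~$B$, unless all of
them are singletons. After $K-1$ rounds the edges of~$B$ are therefore
distinguished by the vertices~$y_j(B)$, and we can order them
lexicographically.
\end{proof}

\section{$\GSO$ versus $\MSO$}\label{sec:degenerate}

From now on hypergraphs have no multiple edges. The well-order witnessing
degeneracy is usually not definable. But we can define the greatest element of
each edge, as soon as every vertex knows how many edges it has to wait for.

\begin{lem}\label{lem:greatest}
Every $d$-degenerate hypergraph has an $\MSO$-definable orientation~$f$ such
that $|f^{-1}(v)|\leq d$ for all vertices~$v$.
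\end{lem}
\begin{proof}
Fix a well-order witnessing degeneracy and set $f(e):=\max e$. We encode the
numbers $s(v):=|f^{-1}(v)|\leq d$ by parameters. Call a vertex $v\notin U$
\emph{ripe over~$U$} if at least $s(v)$ edges satisfy $e\setminus U=\{v\}$.
Call $U$ \emph{accessible} if, for every $U'\subsetneq U$, some vertex of
$U\setminus U'$ is ripe over~$U'$. Both notions are $\MSO$-definable. Every
initial segment~$U$ of the well-order is accessible, since the least vertex of
$U\setminus U'$ is ripe over~$U'$.

Say that $U$ is \emph{closed} if $f(e)\in U$ implies $e\subseteq U$. For a
closed set~$U$,
\begin{equation}\label{eq:closed}
  e\setminus U=\{v\}\quad\text{implies}\quad f(e)=v.
\end{equation}
Hence, if $v$ is ripe over a closed set~$U$, all $s(v)$ edges of $f^{-1}(v)$
are contained in $U\cup\{v\}$, and this set is closed again. It follows that
every accessible set~$U$ is closed. Indeed, the union~$U'$ of its closed
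subsets is closed, and if $U'\neq U$ we could add a ripe vertex to~$U'$.

By~\eqref{eq:closed} and the remark on initial segments, $f(e)=v$ holds if, and
only if, $e\setminus U=\{v\}$ for some accessible set~$U$.
\end{proof}

\begin{thm}\label{thm:degenerate}
In every $d$-degenerate hypergraph there is an $\MSO$-definable injective map
$E\to V\times\{0,\dots,d-1\}$. Consequently, one $\MSO$-interpretation with
parameters and copying maps each $d$-degenerate hypergraph to its incidence
structure.
\end{thm}
\begin{proof}
Let $f$ be the orientation of Lemma~\ref{lem:greatest}, and let $\mathcal B$ be
the family of its nonempty fibres. Subsets of~$\mathcal B$ correspond to sets
of vertices. So the linear orders of Corollary~\ref{cor:order} are
$\MSO$-definable in~$\HH$. We map $e$ to $(f(e),i)$, where $i$ is the position
of~$e$ in its fibre.
\end{proof}

\begin{cor}\label{cor:degenerate}
Over the class of all $d$-degenerate hypergraphs, every $\GSO$-sentence is
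equivalent to an $\MSO$-sentence.
\end{cor}
\begin{proof}
The new sentence guesses the parameters, checks that they define an injective
map $E\to V\times\{0,\dots,d-1\}$, and replaces each set of edges by $d$ sets
of vertices.
\end{proof}

By Lemma~\ref{lem:compare}\,(a), these two statements contain the corresponding
results of \cite{Courcelle03,Blumensath10} for $k$-sparse hypergraphs of
rank~$m$.

\section{Colouring sparse families of vectors}\label{sec:colour}

We turn to linearly sparse hypergraphs. If $E$ is linearly independent, every
subset of~$E$ has the form $\{e\mid |e\cap X|\text{ is odd}\}$. A linearly
$k$-sparse hypergraph is a union of $k$ independent sets, so the whole
difficulty lies in \emph{defining} such a partition. The following structures
are close enough to independent sets for this purpose.

\begin{defi}
A \emph{$K$-staircase} of a set $G\subseteq E$ is a partition
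$(B_\alpha)_{\alpha<\lambda}$ of~$G$ into nonempty sets of size at most~$K$,
called \emph{steps}, such that
\[
  e\notin\spn{G_\alpha}\quad\text{and}\quad e+e'\in\spn{G_\alpha},
  \qquad\text{for all } e,e'\in B_\alpha,
\]
where $G_\alpha:=\bigcup_{\beta<\alpha}B_\beta$.
\end{defi}

We will colour~$E$ so that any two colour classes together have a staircase.
The first step is to find a nontrivial quotient in which each vector has few
short representations. The idea of contracting whatever is likely to be spanned
by a random set occurs in the work of Feldman, Svensson, and
Zenklusen~\cite{FSZ16} on contention resolution. We need a bound on the number
of representations rather than on a probability, and we obtain it from the
generating function of the independent sets. In a \emph{family} of vectors
repetitions are allowed, and they are counted.

\begin{lem}\label{lem:quotient}
Let $L$ be a nonempty finite family of vectors over~$\FF$ with
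$|L|\leq k\cdot\dim L$. There is a proper subspace~$W$ of~$\spn L$ such that
\[
  \sum_{J\in\mathcal J(u)}(4k)^{-|J|}\leq\frac12,
  \qquad\text{for all } u\in\spn L\setminus W.
\]
Here $\mathcal J(u)$ is the set of subfamilies $J\subseteq L$ that are
independent modulo~$W$ and whose sum is congruent to~$u$ modulo~$W$.
\end{lem}
\begin{proof}
Set $\theta:=1/(2k)$ and $r:=\dim L\geq1$. For a subspace $W\subseteq\spn L$,
let
\[
  Z(W):=\sum\bigl\{\theta^{|X|}\bigm| X\subseteq L
  \text{ is independent modulo } W\bigr\}.
\]
We choose~$W$ such that $2^{\dim W}Z(W)$ is minimal. The whole space gives the
value~$2^r$, while the zero space gives at most
$(1+\theta)^{kr}\leq\exp(r/2)<2^r$. Hence $W$ is proper. Furthermore,
minimality implies
\begin{equation}\label{eq:minimal}
  Z(W+\spn J)\geq2^{-|J|}Z(W),
  \qquad\text{for every finite family $J$ in $\spn L$}.
\end{equation}

Let $u\in\spn L\setminus W$. The difference $Z(W)-Z(W+\spn u)$ is the total
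weight of the families~$X$ that are independent modulo~$W$ and satisfy
$u\in W+\spn X$. Each of them contains exactly one $J\in\mathcal J(u)$. Those
containing a given~$J$ are the disjoint unions $J\cup X'$ where $X'$ is
independent modulo $W+\spn J$. Using~\eqref{eq:minimal} twice, we obtain
\[
  \sum_{J\in\mathcal J(u)}(\theta/2)^{|J|}Z(W)
  \leq\sum_{J\in\mathcal J(u)}\theta^{|J|}Z(W+\spn J)
  =Z(W)-Z(W+\spn u)\leq\tfrac12Z(W).
\]
Since $Z(W)\geq1$, the claim follows.
\end{proof}

The next lemma is an analogue for vectors of the acyclic edge colourings of
Alon, McDiarmid, and Reed~\cite{AMR91}. We prove it by the counting method of
Rosenfeld~\cite{Rosenfeld20}. For the rest of the article we set
\[
  q:=256k^2.
\]

\begin{lem}\label{lem:acyclic}
Let $S$ be a finite set of nonzero vectors over~$\FF$. Suppose that, for every
$u\in S$, the sum of $(4k)^{-|J|}$ over all independent sets $J\subseteq S$
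with sum~$u$ is at most~$\frac12$. Then $S$ can be coloured with $q$ colours so
that the union of any two colour classes is independent.
\end{lem}
\begin{proof}
Call a colouring of $T\subseteq S$ \emph{good} if it has the stated property,
and let $N(T)$ be the number of good colourings of~$T$. As $N(\emptyset)=1$, it
is sufficient to prove
\[
  N(T)\geq\tfrac q2\,N(T\setminus\{u\}),\qquad\text{for } u\in T\subseteq S.
\]
We use induction on~$|T|$. Set $N:=N(T\setminus\{u\})$. There are $qN$
colourings of~$T$ that are good on $T\setminus\{u\}$. If one of them is not
good, some minimal dependent set has at most two colours. This set is of the
form $J\cup\{u\}$, where $J\subseteq T\setminus\{u\}$ is independent with
sum~$u$. Since the vectors of~$S$ are distinct and nonzero, $|J|\geq2$.

Fix~$J$. There are at most $\binom q2 2^{|J|+1}\leq q^22^{|J|}$ ways to give
$J\cup\{u\}$ at most two colours. By the induction hypothesis, the remaining
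vectors have at most $(2/q)^{|J|}N$ good colourings. As $16k\leq q$ and
$|J|\geq2$, the number of colourings spoilt by~$J$ is at most
\[
  q^2(4/q)^{|J|}N=q^2(16k/q)^{|J|}(4k)^{-|J|}N\leq256k^2(4k)^{-|J|}N.
\]
Summing over~$J$, we lose at most $128k^2N=qN/2$ colourings.
\end{proof}

\begin{prop}\label{prop:colouring}
The edges of a linearly $k$-sparse hypergraph can be coloured with $q$ colours
so that, for all colours $a$ and~$b$, not necessarily distinct, the set of
edges of colour $a$ or~$b$ has a $2k$-staircase whose steps are monochromatic.
\end{prop}
\begin{proof}
A \emph{layout} of a family of vectors is a colouring with $q$ colours together
with a well-ordered partition into monochromatic \emph{blocks} of size at
most~$2k$, subject to the following condition.
\begin{quote}
For all colours $a,b$, no vector of colour~$a$ lies in the span of the earlier
blocks of colour $a$ or~$b$.
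\end{quote}

(1) Every finite family~$L$ such that $|F|\leq k\cdot\dim F$ for all
$F\subseteq L$ has a layout. We use induction on~$|L|$. For nonempty~$L$, take
the subspace~$W$ of Lemma~\ref{lem:quotient}. The vectors of~$L$ that lie
in~$W$ form a proper subfamily, so they have a layout. We divide the remaining
vectors into their congruence classes modulo~$W$. The terms with $|J|=1$ in
Lemma~\ref{lem:quotient} show that each class has at most $2k$ members. Viewed
as vectors of $\spn L/W$, the classes satisfy the hypothesis of
Lemma~\ref{lem:acyclic}. We colour them accordingly and append them, in any
order, as new blocks. The condition for a new block holds even modulo~$W$, and
all old blocks lie in~$W$.

(2) The set~$E$ has a layout. For $U\subseteq E$ and finite
$F\subseteq E\setminus U$, let $\dim_UF$ be the dimension of~$F$
modulo~$\spn U$. Call $U$ \emph{strong} if $|F|\leq k\cdot\dim_UF$ for all
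such~$F$. The empty set is strong by assumption. The union of a chain of strong
sets is strong, because linear dependencies involve only finitely many vectors.

If $U\neq E$ is strong, choose a nonempty finite $L\subseteq E\setminus U$ for
which the natural number $k\cdot\dim_UL-|L|$ is minimal. For finite~$F$
disjoint from $U\cup L$ we have
\[
  \dim_U(L\cup F)=\dim_UL+\dim_{U\cup L}F.
\]
By minimality, $U\cup L$ is strong. Hence $E$ is the union of a continuous
well-ordered chain of strong sets that starts with~$\emptyset$ and has finite
differences. We apply~(1) to each difference~$L$, regarded as a family of
vectors modulo the span of the preceding set~$U$. The concatenation of these
layouts is a layout of~$E$.

(3) Fix colours $a,b$ and keep only the blocks of these colours. We split each
of them in turn into steps. Let $G'$ be the union of the steps formed so far.
When we start on a block, none of its edges lies in~$\spn{G'}$. Pick an unused
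edge~$e$ of the block, and let the next step consist of all unused edges of the
block that lie in $e+\spn{G'}$. The span grows to
$\spn{G'}\cup(e+\spn{G'})$, so it still contains no unused edge of the block.
Continuing in this way we obtain the required staircase.
\end{proof}

\section{$\GSO$ versus $\MSO$ with parity}\label{sec:parity}

It remains to define arbitrary sets of edges from the colouring. Parity tests
alone will give us all unions of steps. To get inside a step we use
Corollary~\ref{cor:order}, and for that we first have to define the steps
themselves.

For a tuple $\bar Z=(Z_{ij})_{i,j<K}$ of set variables, let
\[
  \sigma_K(Y;\bar Z):=\bigvee_{i<K}\bigwedge_{j<K}
  \text{``$|Y\cap Z_{ij}|$ is even''}.
\]

\begin{lem}\label{lem:hash}
Suppose that $G\subseteq E$ has a $K$-staircase and that $U$ is a union of
steps. There are parameters~$\bar P$ such that
\[
  U=\{e\in G\mid\HH\models\sigma_K(e;\bar P)\}.
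\]
\end{lem}
\begin{proof}
We construct linear maps $\ell_i\colon\spn G\to\FF^K$, for $i<K$, such that an
edge $e\in G$ belongs to~$U$ if, and only if, $\ell_i(e)=0$ for some~$i$.
Suppose that the maps are defined on~$\spn{G_\alpha}$, and let
$B_\alpha=\{e_0,\dots,e_{s-1}\}$. The values $w_{ij}:=\ell_i(e_0+e_j)$ are
already determined, while $\ell_i(e_0)$ can be chosen freely. We then have
$\ell_i(e_j)=\ell_i(e_0)+w_{ij}$.

If $B_\alpha\subseteq U$, we set $\ell_i(e_0):=w_{ii}$ for $i<s$, and choose
the other values arbitrarily. This makes $\ell_i(e_i)=0$. Otherwise we choose
each $\ell_i(e_0)$ different from $w_{i0},\dots,w_{i,s-1}$, which is possible
since $2^K>K$. At limit stages we take unions.

Finally, extend the maps to all finite subsets of~$V$. The $j$-th coordinate
of~$\ell_i$ has the form $u\mapsto|u\cap P_{ij}|\bmod2$, for some
$P_{ij}\subseteq V$.
\end{proof}

We call a subset of~$G$ \emph{coded} if it has the form
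$\{e\in G\mid\HH\models\sigma_K(e;\bar P)\}$ for some~$\bar P$. If $G$ is
definable, $\PMSO$ can quantify over its coded subsets. These include all
unions of steps, but usually other sets as well. The following proof is a
linear version of that of Lemma~\ref{lem:greatest}.

\begin{lem}\label{lem:steps}
Suppose that $G\subseteq E$ has a $K$-staircase. The relation $e\approx e'$,
stating that $e$ and~$e'$ lie in the same step, is $\PMSO$-definable from a
predicate for~$G$.
\end{lem}
\begin{proof}
Let $s(e)$ be the size of the step containing~$e$. This function is definable
by Lemma~\ref{lem:hash}. For a coded set~$U$ we can also express
$e+e'\in\spn U$. It means that $|e\cap X|$ and $|e'\cap X|$ have the same
parity whenever $X$ meets every edge of~$U$ in an even number of vertices.

Call a nonempty set $B\subseteq G$ \emph{ripe over~$U$} if $s(e)=|B|$ and
$e+e'\in\spn U$, for all $e,e'\in B$. Such a set has at most $K$ elements, so
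we can quantify over it. Call a coded set~$U$ \emph{accessible} if, for every
coded $U'\subsetneq U$, there is a set $B\subseteq U$ with
$B\not\subseteq U'$ that is ripe over~$U'$. We claim that, for $e,e'\in G$,
\begin{equation}\label{eq:steps}
  e\approx e'\quad\Longleftrightarrow\quad
  \text{there is an accessible $U$ with $e\notin U$ and $e+e'\in\spn U$}.
\end{equation}
The right-hand side is expressible in $\PMSO$.

$(\Rightarrow)$ Each set~$G_\alpha$ is accessible, since the first step not
contained in~$U'$ is ripe over~$U'$. For $e,e'\in B_\alpha$ we can therefore
take $U:=G_\alpha$.

$(\Leftarrow)$ Fix one representative in every step. For a union~$U$ of steps,
let $r(U)$ be the set of representatives in~$U$. Call $U$ \emph{tight} if
$\spn U=\spn{r(U)}$. We first show that, for tight~$U$ and $e,e'\in G$,
\begin{equation}\label{eq:tight}
  e\notin U \text{ and } e+e'\in\spn U\quad\text{imply}\quad e\approx e'.
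\end{equation}
By the definition of a staircase, a set with at most one edge from each step is
independent. If $e'\in U$ then $e\in\spn{r(U)}$, which contradicts the
independence of $r(U)\cup\{e\}$. If $e'\notin U$ and $e\not\approx e'$, then
$r(U)\cup\{e,e'\}$ is independent, which contradicts $e+e'\in\spn{r(U)}$. This
proves~\eqref{eq:tight}.

It remains to show that every accessible set~$U$ is tight. Let $U'$ be the
union of all tight subsets of~$U$. It is tight, and it is coded by
Lemma~\ref{lem:hash}. Suppose that $U'\neq U$. Then some $B\subseteq U$ is ripe
over~$U'$ and contains an edge $e\notin U'$. By~\eqref{eq:tight}, $B$ is
contained in the step of~$e$. As $|B|=s(e)$, it is equal to this step. Any two
edges of~$B$ are congruent modulo~$\spn{U'}$, so $U'\cup B$ is tight. This
contradicts the choice of~$U'$.
\end{proof}

\begin{prop}\label{prop:all}
For every~$k$ there is an $\PMSO$-formula $\varphi_k(Y;\bar Z)$ such that, for
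every linearly $k$-sparse hypergraph~$\HH$ and every $F\subseteq E$, there are
parameters~$\bar P$ with
\[
  F=\{e\in E\mid\HH\models\varphi_k(e;\bar P)\}.
\]
\end{prop}
\begin{proof}
Set $K:=2k$ and take the colouring of Proposition~\ref{prop:colouring}. For
colours $a\neq b$, Lemma~\ref{lem:hash} provides parameters~$\bar P^{ab}$ such
that $\sigma_K(Y;\bar P^{ab})$ holds for all edges of colour~$a$ and for no
edge of colour~$b$. Hence the class of colour~$a$ is defined by
$\bigwedge_{b\neq a}\sigma_K(Y;\bar P^{ab})$. As there are only $q$ colours, it
is sufficient to define $F\cap G$ for a single colour class~$G$.

Fix a $K$-staircase of~$G$ and let $\mathcal B$ be its set of steps. By
Lemma~\ref{lem:steps} we can represent a step by any of its edges. By
Lemma~\ref{lem:hash} we can represent the subsets of~$\mathcal B$ by the coded
sets that are closed under~$\approx$. So the formula of
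Corollary~\ref{cor:order} translates into $\PMSO$, and we obtain a definable
linear order on every step.

For $i<K$, let $U_i$ be the union of the steps whose $i$-th edge exists and
belongs to~$F$. These sets are coded. An edge of~$G$ belongs to~$F$ if, and
only if, it lies in~$U_i$, where $i$ is its position in its step.
\end{proof}

We can now prove the main result. We use the matroid partition theorem of
Edmonds~\cite{Edmonds65} in the following form: a finite set of vectors is a
union of $k$ independent sets if, and only if, $|F|\leq k\cdot\dim F$ for each
of its subsets~$F$. By compactness the same is true for infinite sets of
vectors, with $F$ ranging over the finite subsets.

\begin{thm}\label{thm:main}
Let $k\geq1$.
\begin{enumerate}[\upshape(a)]
\item There are $\PMSO$-formulae $\delta_i(Y;\bar Z)$, for $i<k$, such that a
  hypergraph is linearly $k$-sparse if, and only if, for some
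  parameters~$\bar P$, they define a partition of~$E$ into linearly independent
  sets $E_0,\dots,E_{k-1}$ (some of which may be empty).
\item For such parameters, every set of edges has the form
  \[
    F(\bar X):=\bigcup_{i<k}\{e\in E_i\mid |e\cap X_i|\text{ is odd}\},
    \qquad\text{with } X_0,\dots,X_{k-1}\subseteq V.
  \]
\item The class of linearly $k$-sparse hypergraphs is axiomatised by one
  $\PMSO$-sentence. Over this class, every $\PGSO$-sentence is equivalent to an
  $\PMSO$-sentence.
\end{enumerate}
\end{thm}
\begin{proof}
(a) If $\HH$ is linearly $k$-sparse, the partition exists by the theorem of
Edmonds, and each of its parts is definable by Proposition~\ref{prop:all}. The
converse is clear.

(b) Every map $E_i\to\FF$ extends to a linear functional.

(c) A set of edges is independent if, for each of its members~$e$, some set~$X$
meets~$e$ in an odd number of vertices and all other members in an even number.
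Hence an $\PMSO$-formula $\eta(\bar Z)$ states that the formulae~$\delta_i$
define a partition of~$E$ into independent sets. The axiom is
$\exists\bar Z\,\eta$.

Given a $\PGSO$-sentence~$\psi$, we obtain $\psi^*(\bar Z)$ by replacing each
variable for a set of edges by a $k$-tuple~$\bar X$ of variables for sets of
vertices, and each membership test by the definition of $F(\bar X)$. By~(a)
and~(b), $\psi$ is equivalent to $\exists\bar Z(\eta\wedge\psi^*)$ on linearly
$k$-sparse hypergraphs.
\end{proof}

\begin{rem}
(a) The same translation applies to formulae with free variables. A free set of
edges $F(\bar X)$ is represented by~$\bar X$ together with the
parameters~$\bar P$.

(b) The number~$k$ in part~(b) is optimal for any encoding. The complete graph
on $2k$ vertices is a union of $k$ paths, so it is linearly $k$-sparse. It has
$k(2k-1)>(k-1)\cdot2k$ edges. Hence it has more sets of edges than
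$(k-1)$-tuples of sets of vertices.

(c) The proof accesses the hypergraph only through the formula ``$Y$ is an
edge'' and the parity test. So it applies to any definable, linearly $k$-sparse
family of nonempty finite sets in an arbitrary structure. In $\MSO$ with
counting modulo~$2$ we can quantify over the subfamilies of such a family.
\end{rem}

For classes closed under traces, the hypothesis of the theorem cannot be
weakened.

\begin{cor}\label{cor:traces}
Let $\mathcal C$ be a class of hypergraphs that contains the traces of its
members on all finite sets. The following statements are equivalent.
\begin{enumerate}[\upshape(i)]
\item There is an $\PMSO$-formula $\varphi(Y;\bar Z)$ that, with suitable
  parameters, defines every set of edges in every member of~$\mathcal C$.
\item For some~$k$, all members of~$\mathcal C$ have $k$-sparse traces.
\item For some~$k$, all members of~$\mathcal C$ are linearly $k$-sparse.
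\end{enumerate}
\end{cor}
\begin{proof}
(i)$\Rightarrow$(ii) Suppose that $\varphi$ has $p$ parameters. The trace of a
member of~$\mathcal C$ on a finite set~$X$ belongs to~$\mathcal C$. So it has
at most $2^{p|X|}$ sets of edges, and therefore at most $p|X|$ edges.

(ii)$\Rightarrow$(iii) is Lemma~\ref{lem:compare}\,(c), and
(iii)$\Rightarrow$(i) is Proposition~\ref{prop:all}.
\end{proof}

The implication (i)$\Rightarrow$(ii) does not depend on the logic. On classes
closed under traces, no logic can therefore encode sets of edges by boundedly
many sets of vertices in more cases than $\PMSO$ does.

\section{Conclusion}

We have removed the bound on the rank from the collapse of $\GSO$ to $\MSO$.
For degenerate hypergraphs the theorem holds in its original form. With a
parity test it extends to all linearly sparse hypergraphs, and for classes
closed under traces this determines exactly when sets of edges can be encoded
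by sets of vertices.

Three questions remain open. The first concerns the parity test, which we have
shown to be unnecessary only in the degenerate case. For finite laminar
families it is unnecessary by~\cite{CK25}.

\begin{prob}
Does Proposition~\ref{prop:all} hold for plain $\MSO$, at least for hypergraphs
with $k$-sparse traces?
\end{prob}

Secondly, Theorem~\ref{thm:main} encodes sets of edges by sets of vertices,
whereas Theorem~\ref{thm:degenerate} encodes single edges by single vertices.

\begin{prob}
Can the incidence structure of a linearly $k$-sparse hypergraph be interpreted
in it by $\PMSO$-formulae?
\end{prob}

Finally, Corollary~\ref{cor:traces} is a statement about encodings. It does not
rule out that the two logics agree on sentences for some other reason. The
following is a version of a problem posed in~\cite{Blumensath10}.

\begin{prob}
Let $\mathcal C$ be closed under traces. If every $\PGSO$-sentence is
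equivalent over~$\mathcal C$ to an $\PMSO$-sentence, does $\mathcal C$ have a
linear shatter function?
\end{prob}

\end{document}
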